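\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\PA}{\mathbf{PA}_2}
\newcommand{\PAs}{\mathbf{PA}_2^\ast}
\newcommand{\CA}{\mathbf{CA}}
\newcommand{\AC}{\mathbf{AC}}
\newcommand{\DC}{\mathbf{DC}}
\newcommand{\ZFC}{\mathbf{ZFC}}
\newcommand{\Zc}{\mathbf{ZFC}^-_{\mathrm c}}
\newcommand{\rL}{\mathbf L}
\newcommand{\bD}{\mathbf D}
\newcommand{\bP}{\mathbb P}
\newcommand{\pw}{\mathcal P}
\newcommand{\res}{{\restriction}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\leT}{\le_{\mathrm T}}
\newcommand{\leh}{\le_{\mathrm h}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\renewcommand{\theenumi}{(\roman{enumi})}
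\renewcommand{\labelenumi}{\textup{\theenumi}}

\begin{document}

\title{No consistent axioms of bounded complexity recover the full
Comprehension from the parameter-free Comprehension}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\PAs$ be the second order arithmetic $\PA$ with Comprehension
restricted to parameter-free formulas. We prove that no consistent
extension of $\PAs$ by sentences of bounded complexity implies the full
Comprehension, even in the presence of the parameter-free Choice
$\AC^\ast$. In particular, for $n\ge1$ every countable model of $\PA+\AC$
has a $\Sigma^1_{n+1}$-elementary extension, with the same numbers, in
which $\PAs+\AC^\ast$ holds and $\Sigma^1_n$ Comprehension fails. The
index $n+1$ is optimal. Using pointed perfect trees, we also show that
every step of the Comprehension hierarchy
$\Sigma^1_0,\Delta^1_1,\Sigma^1_1,\Delta^1_2,\Sigma^1_2,\dots$ is strict
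over $\PAs+\AC^\ast$, assuming only that $\PA$ is consistent.
\end{abstract}

{\footnotesize\tableofcontents}

\section{Introduction}

The question of how much an axiom schema of the second order arithmetic
$\PA$ owes to its parameters goes back to Kreisel~\cite{Kr}. We mark the
parameter-free part of a schema by an asterisk. For the Choice schemata,
Guzicki~\cite{Gu} showed that $\AC^\ast$ is weaker than $\AC$, whereas
$\DC^\ast$ is equivalent to $\DC$. For the Comprehension schema $\CA$,
H.~Friedman~\cite{HF} showed that $\PA$ is equiconsistent with its
subtheory $\PAs$, which has $\CA^\ast$ in place of $\CA$.

Kanovei and Lyubetsky~\cite{KL22} proved that $\PAs+\CA(\Sigma^1_2)$
nevertheless does not imply $\CA$. (In $\CA(\Gamma)$ parameters are always
allowed.) They reduced the assumption to the consistency of $\PA$ in
\cite{KL23}, and added $\AC^\ast$ in \cite{KL25}. Gitman~\cite{Gi}
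obtained a model of
$\PAs+\AC^\ast+\CA(\Sigma^1_2)+\neg\CA(\Sigma^1_3)$. The strongest result
known to us is the second main theorem of \cite{KL24}: for each $n\ge2$,
a cardinal-preserving generic extension of $\rL$ contains an
$\omega$-model of
\[
\PAs+\AC^\ast+\CA(\Sigma^1_n)+\neg\CA(\Sigma^1_{n+1}).
\]

It follows that no \emph{theorem of} $\PA$ restores $\CA$ over
$\PAs+\AC^\ast$. This leaves the possibility that some other axiom does,
such as a determinacy hypothesis or the constructibility of all reals.
Our first theorem excludes all such axioms at once.

\begin{theorem}\label{mt1}
Let $n\ge1$, let $\ang{N;K}$ be any countable model of $\PA$, and let
$a\in K$. There is a set $M\subseteq\pw(N)$ such that $a\in M$,
$\ang{N;M}$ is a model of $\PAs$, and
\begin{enumerate}
\item\label{m1} every $\Pi^1_{n+1}$ sentence with parameters in
$N\cup\{a\}$ that is true in $K$ is true in $M$;
\item\label{m2} $\CA(\Sigma^1_n)$ fails in $M$;
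\item\label{m3} if $K$ satisfies $\AC$ for formulas with $a$ as the only
parameter, then $M$ satisfies $\AC^\ast$;
\item\label{m4} if $K$ satisfies the full $\AC$, then $M$ is a
$\Sigma^1_{n+1}$-elementary extension of $K$.
\end{enumerate}
\end{theorem}

The class $\Pi^1_{n+1}$ in \ref{m1} cannot be replaced by $\Pi^1_{n+2}$,
see Remark~\ref{sharp}.

\begin{corollary}\label{cor}
Let $S$ be a finite set of sentences, or any set of $\Pi^1_m$ sentences
for a fixed $m$. If $\PAs+S$ is consistent then it does not prove $\CA$.
The same holds for $\PAs+\AC^\ast+S$.
\end{corollary}

This may be compared with Rabin's theorem~\cite{Ra} that no consistent
set of sentences of bounded complexity implies first order Peano
arithmetic.

Our second theorem concerns the Comprehension hierarchy itself. It splits
each of the separations of \cite{KL24} in two, and it covers the levels
below $\Sigma^1_2$ as well. Let $\Zc$ be $\ZFC$ without Power Set (but
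with Collection), plus ``every set is countable''.

\begin{theorem}\label{mt2}
For every $n\ge1$, both of the theories
\begin{align*}
(\mathrm A_n)\quad&\PAs+\AC^\ast+\CA(\Sigma^1_{n-1})+\neg\CA(\Delta^1_n),\\
(\mathrm B_n)\quad&\PAs+\AC^\ast+\CA(\Delta^1_n)+\DC(\Sigma^1_n)
+\neg\CA(\Sigma^1_n)
\end{align*}
are equiconsistent with $\PA$. If $\rL_\alpha$ is a countable model of
$\Zc$, then each of them has an $\omega$-model containing the reals of
$\rL_\alpha$. For $n\ge2$ this is a $\beta$-model of the form
$\pw(\omega)\cap\rL_\alpha[x]$, where $x\subseteq\omega$.
\end{theorem}

Neither proof involves the iterations of Sacks or Jensen forcing used in
the papers above. Theorem~\ref{mt1} is proved in Sections
\ref{inner}--\ref{model} by a Gandy-style forcing with $\Sigma^1_n$ sets.
Generating a whole model by such a forcing, and using its symmetry, is an
idea taken from Simpson~\cite{Sym}; see also \cite{MS}. We add the
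requirement that some of the generic reals compute all reals of a
suitable inner model, and the failure of $\CA$ then comes from a diagonal
argument. Theorem~\ref{mt2} is proved in Sections
\ref{trees}--\ref{hier} by a version of Sacks' forcing with pointed
trees~\cite{Sa}.

\section{Preliminaries}\label{prel}

Our general reference is \cite{Si}. Sets of numbers are called
\emph{reals} and are identified with their characteristic functions. We
write $(x)_i=\{k:\ang{i,k}\in x\}$ for the $i$th \emph{column} of $x$,
$x\oplus y$ for the join, and $\leT$, $\leh$ for Turing and
hyperarithmetical reducibility. The real $x\res m$ is obtained from $x$
by emptying all columns with indices $i\ge m$.

All our second order theories include Peano's axioms, Extensionality, and
the Induction schema for all formulas, with parameters. The other
schemata are
\begin{align*}
\CA:&\quad\exists x\,\forall k\,(k\in x\Leftrightarrow\Phi(k)),\\
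\AC:&\quad\forall k\,\exists y\,\Phi(k,y)\Rightarrow
\exists z\,\forall k\,\Phi(k,(z)_k),\\
\DC:&\quad\forall x\,\exists y\,\Phi(x,y)\Rightarrow\forall x\,\exists z\,
\big((z)_0=x\land\forall k\,\Phi((z)_k,(z)_{k+1})\big).
\end{align*}
In the starred versions $\Phi$ has only the displayed free variables.
A $\Sigma^1_n$ formula has $n$ alternating set quantifiers, the first one
existential, followed by an arithmetical ($=\Sigma^1_0$) formula.
$\CA(\Delta^1_n)$ asserts Comprehension for a $\Sigma^1_n$ formula
whenever it is equivalent to a $\Pi^1_n$ formula.

The following facts need only $\CA(\Sigma^1_0)$. Every sentence is
equivalent to a $\Pi^1_m$ sentence for some $m$. For $n\ge1$, the class
$\Sigma^1_n$ is closed under $\land$, $\lor$, and existential quantifiers
of both sorts. (Closure under $\forall k$ requires Choice and is not
assumed.) There is a \emph{universal} formula
\[
U_n(e,y):=\exists u\,V_n(e,y,u),\qquad V_n\text{ is }\Pi^1_{n-1},
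\]
so that every $\Sigma^1_n$ formula $\psi(\vec k,y)$ is equivalent to
$U_n(s(\vec k),y)$ for a primitive recursive $s$. By the recursion
theorem, for every $\Sigma^1_n$ formula $\psi(e,\vec k,y)$ there is a
primitive recursive $f$ such that
\begin{equation}\label{rec}
U_n(f(\vec k),y)\iff\psi(f(\vec k),\vec k,y).
\end{equation}

Coding sets by well-founded trees turns any model of $\PA$ into a model
of set theory with the same numbers and reals. It satisfies
Extensionality, Foundation, Infinity, closure under the rudimentary
operations, full Separation, countability of all sets, and the existence
of Mostowski collapses, but not necessarily Collection
\cite[\S\,VII.3]{Si}. By passing to constructible sets, $\PA$ interprets
$\Zc+(\mathbf V=\rL)$; see \cite[Chapter VII]{Si} and \cite{KLn}.

\section{An inner model with an oracle}\label{inner}

We start on the proof of Theorem~\ref{mt1}. Fix $n$, $\ang{N;K}$ and $a$.
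Until the end of Section~\ref{model}, ``number'', ``finite'',
``sequence'' and ``computes'' are understood in the sense of this model.
Define the oracle
\[
O(e,r)\quad\text{iff}\quad K\models U_{n+1}(e,r\oplus a).
\]

\begin{definition}
A set $D\subseteq K$ is a \emph{base} if $a\in D$, $D$ is definable in
$K$, and the structure $\bD=\ang{N;D;O}$ satisfies $\CA$ and $\AC$ for all
formulas of the language expanded by $O$, with parameters.
\end{definition}

If $D$ is a base then $\bD$ satisfies full Induction, being definable in
$K$. Every $\Sigma^1_{n+1}$ or $\Pi^1_{n+1}$ relation of $K$, restricted
to $D$, is definable in $\bD$. If $K\models\AC$ then $K$ itself is a base.
In the general case we relativize G\"odel's construction.

\begin{lemma}\label{base}
There are a base $D$ and a linear order on $D$, both definable in $K$
from $a$, such that every non-empty subset of $D$ definable in $K$ has a
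least element.
\end{lemma}

\begin{proof}
Argue in the set theory associated with $K$. The level $\rL_\xi[O]$ exists
for every ordinal $\xi$. Indeed, given a wellordering of numbers of type
$\xi$, the terms denoting elements of the levels are coded by numbers.
Their diagrams are obtained by a transfinite recursion with uniquely
defined steps, for which $\CA$ suffices. It remains to take the Mostowski
collapse. Let $W$ be the class $\bigcup_\xi\rL_\xi[O]$, and let $D$
consist of its reals, ordered by the canonical wellordering of $W$. The
real $a$ is definable from $O$, so $a\in D$.

We claim that \emph{every real $z$ definable over $\ang{W;\in,O}$ from
numbers and a real $r\in D$ belongs to $D$}. Take a finite set of
formulas, closed under subformulas, that contains the definition of $z$
and the sentence which characterizes limit levels $\rL_\xi[O]$ among
transitive sets. Let $H$ be the closure of $\omega\cup\{\omega,r\}$ under
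the canonical Skolem functions of $W$ for these formulas. Elements of $H$
are values of Skolem terms, which are coded by numbers. The relations
$=$ and $\in$ between these values are sets of codes by Separation. Hence
$H$ is isomorphic to a transitive set.

The collapsing map fixes all numbers and reals, and $O$ is a relation
between numbers and reals. So the map preserves $O$, and the transitive
set is some $\rL_\xi[O]$. The same formula defines $z$ over it. Thus
$z\in\rL_{\xi+1}[O]$, as claimed.

The claim gives $\CA$ in $\bD$. To get $\AC$, apply it to the real whose
$k$th column is the least witness for $k$.
\end{proof}

If $K\models\AC$ then we put $D=K$, and otherwise we take $D$ from the
lemma. Under the hypothesis of Theorem~\ref{mt1}\ref{m3}, in both cases
\begin{equation}\label{acD}
K\text{ satisfies $\AC$ for formulas with parameters in }N\cup D.
\end{equation}
Indeed, in the second case the least tuple of parameters for which a given
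instance fails would be definable from $a$, and could be eliminated.

\section{The forcing by $\Sigma^1_n$ sets}\label{forcing}

We are going to add reals $c_i$, $i\in N$. A point $x\in K$ is viewed as
a guess that $c_i=(x)_i$ for all $i$. For $e,m\in N$ and $d\in K$, put
\[
X(e,m,d)=\{x\in K:K\models U_n(e,\,d\oplus(x\res m))\}.
\]
If $d\in D$ then this set is called \emph{basic}, with \emph{code}
$\ang{e,m,d}$ and \emph{support} $m$. A support can always be increased.
Basic sets are closed under intersection and under finite permutations of
columns. Non-emptiness and inclusion of basic sets are definable in $\bD$
in terms of codes. For a finite $F\subseteq N$ and $r\in K$, let
\[
C_F(r)=\{x\in K:\text{for all $i\in F$, every column of $(x)_i$ computes }r\}.
\]
This set is basic when $r\in D$. If $r\leT r'$ then
$C_F(r')\subseteq C_F(r)$.

\begin{definition}
A \emph{condition} is a pair $(X,F)$, where $X$ is basic, $F\subseteq N$
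is finite, and
\[
X\cap C_F(r)\ne\varnothing\quad\text{for all }r\in D.
\]
We put $(X',F')\le(X,F)$ iff $X'\subseteq X$ and $F'\supseteq F$.
A \emph{support} of $(X,F)$ is a support of $X$ that exceeds all elements
of $F$.
\end{definition}

In terms of codes, this forcing is definable in $\bD$.

\begin{lemma}\label{sigma}
Let $(X,F)$ be a condition, and let $Y_k$, $k\in N$, be basic sets whose
sequence of codes belongs to $D$.
\begin{enumerate}
\item\label{s1} $(X\cap C_F(r),F)$ is a condition for every $r\in D$.
\item\label{s2} If no $(X\cap Y_k,F)$ is a condition, then there is
$r\in D$ such that $X\cap C_F(r)\cap Y_k=\varnothing$ for all $k$.
\item\label{s3} If $X\subseteq\bigcup_kY_k$ then some $(X\cap Y_k,F)$ is
a condition.
\end{enumerate}
\end{lemma}

\begin{proof}
For \ref{s1}, note that $C_F(r\oplus r')\subseteq C_F(r)\cap C_F(r')$.
For \ref{s2}, use $\AC$ in $\bD$ to get $r\in D$ with
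$X\cap Y_k\cap C_F((r)_k)=\varnothing$ for all $k$. Finally, \ref{s3}
follows from \ref{s2}.
\end{proof}

A filter $G$ is \emph{generic} if it meets all dense sets definable in
$\bD$ with parameters. By countability, every condition belongs to a
generic filter. Given $G$, call a basic set $Y$ \emph{large} if
$X\subseteq Y$ for some $(X,F)\in G$. Define
\[
c_i=\{k\in N:\{x:k\in(x)_i\}\text{ is large}\},\qquad M=\{c_i:i\in N\}.
\]
The forcing language has a name $\dot c_i$ for each $c_i$, and allows
parameters in $N\cup D$. For a $\Sigma^1_n$ sentence $\varphi$ of this
language, let $\|\varphi\|$ be the basic set of all $x$ such that
$\varphi$ is true in $K$ when each $\dot c_i$ is read as $(x)_i$.

\begin{lemma}\label{los}
$D\subseteq M$, and a $\Sigma^1_n$ sentence $\varphi$ is true in $M$ iff
$\|\varphi\|$ is large.
\end{lemma}

\begin{proof}
Suppose that $\exists v\,\psi(v)$ is $\Sigma^1_n$, and $(X,F)$ is a
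condition with $X\subseteq\|\exists v\,\psi(v)\|$. Let $m$ be a support of
it exceeding all indices of names in $\psi$. Then
$(X\cap\|\psi(\dot c_m)\|,F)$ is a condition, since the $m$th column can
be changed freely. So by genericity $\|\exists v\,\psi(v)\|$ is large iff
some $\|\psi(\dot c_i)\|$ is large. Applying this to $\exists v\,(v=r)$,
we get $D\subseteq M$.

Now use induction on $\varphi$, written with $\neg,\land,\exists$. Atomic
formulas and conjunctions are clear, and set quantifiers have just been
treated. Number quantifiers are handled by Lemma~\ref{sigma}\ref{s3}.
Negation is applied only to formulas $\psi$ in $\Sigma^1_{n-1}$ or
$\Pi^1_{n-1}$. For these both $\|\psi\|$ and $\|\neg\psi\|$ are basic, and
exactly one of them is large, again by Lemma~\ref{sigma}\ref{s3}.
\end{proof}

Write $p\Vdash\Phi$ if $\Phi$ is true in $M$ for all generic $G\ni p$.
Note that $(X,F)\Vdash k\in\dot c_i$ iff
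$(X\cap\|k\notin\dot c_i\|,F)$ is not a condition. Names are indexed by
numbers, so the usual induction on $\Phi$ applies. It shows that, for each
formula $\Phi$, the relation $\Vdash$ is definable in $\bD$, and that
whatever is true in $M$ is forced by a condition in $G$.

A finite permutation $\pi$ of $N$ acts on $K$ by
$(\pi x)_{\pi(i)}=(x)_i$, and hence acts on conditions. This action is a
definable automorphism. It renumbers the reals $c_i$ and leaves $M$
unchanged. Therefore
\begin{equation}\label{sym}
p\Vdash\Phi(\dot c_i,\dots,\dot c_j)\iff
\pi p\Vdash\Phi(\dot c_{\pi(i)},\dots,\dot c_{\pi(j)}).
\end{equation}

\section{The generic model}\label{model}

Fix a generic filter $G$ containing the condition $(K,\{0\})$. We show
that $M$ satisfies Theorem~\ref{mt1}.

\step{Part 1: claims \ref{m1} and \ref{m4}.}
Let $\forall v\,\varphi(v)$ be true in $K$, where $\varphi$ is
$\Sigma^1_n$ with parameters in $N\cup D$. Then
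$\|\varphi(\dot c_i)\|=K$ for all $i$, so $\forall v\,\varphi(v)$ is true
in $M$ by Lemma~\ref{los}. This proves \ref{m1}. If $D=K$ then
$\Sigma^1_{n+1}$ sentences also pass from $K$ to $M$, because their
witnesses can be taken as parameters. This proves \ref{m4}.

\step{Part 2: $\PAs$ holds in $M$.}
To check Induction, let $p$ force $\exists k\,\Phi(k)$, where $\Phi$ may
contain names, and let $q\le p$. By Induction in $\bD$, there is a least
$k$ such that some $q'\le q$ forces $\Phi(k)$. This $q'$ forces
$\neg\Phi(j)$ for all $j<k$. By density, $p$ forces that $\Phi$ has a
least solution.

To check $\CA^\ast$, let $\Phi(k)$ contain no names. Suppose that $p,q$
have supports $m,m'$, and $\pi(l)=m+l$ for all $l<m'$. Then $p$ and
$\pi q$ concern disjoint sets of columns, so they are compatible. By
\eqref{sym}, no two conditions decide $\Phi(k)$ in opposite ways. Hence
\[
\{k:M\models\Phi(k)\}=\{k:\exists p\,(p\Vdash\Phi(k))\}.
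\]
This set belongs to $D\subseteq M$ by $\CA$ in $\bD$.

\step{Part 3: $\CA(\Sigma^1_n)$ fails in $M$.}
We claim that the set $\{e:M\models U_n(e,c_0)\}$ does not belong to $M$.
Otherwise there are $j\in N$ and a condition $p=(X,F)$ with $0\in F$ such
that
\begin{equation}\label{bad}
p\Vdash\forall e\,\big(e\in\dot c_j\Leftrightarrow U_n(e,\dot c_0)\big).
\end{equation}
Let $X=X(e_0,m,d)$, where $d\in D$ and $m>j$ is a support of $p$. For
$e,k\in N$, let $Z_{e,k}$ be the set of all $x\in K$ such that, for some
$d',r'\in K$,
\begin{itemize}
\item[$-$] the $k$th program computes $d'\oplus r'$ from $(x)_0$,
\item[$-$] $x\in X(e_0,m,d')\cap C_F(r')$, and
\item[$-$] $e\notin(x)_j$.
\end{itemize}
This is a $\Sigma^1_n$ definition with number parameters only. By
\eqref{rec} there is a function $f\in D$ such that, with
$Z_k=Z_{f(k),k}$, we have in $K$
\begin{equation}\label{fix}
U_n(f(k),y)\iff\exists x\in Z_k\,\big((x)_0=y\big).
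\end{equation}

Every $x\in Z_k$ satisfies both $U_n(f(k),(x)_0)$ and $f(k)\notin(x)_j$.
So by \eqref{bad} and Lemma~\ref{los}, no pair $(X\cap Z_k,F)$ is a
condition. Lemma~\ref{sigma}\ref{s2} yields $r\in D$ such that
\begin{equation}\label{empty}
X\cap C_F(r)\cap Z_k=\varnothing\quad\text{for all }k.
\end{equation}
Let $E_k$ be the set of all $x$ such that the $k$th program computes
$d\oplus r$ from $(x)_0$. These sets cover $C_F(d\oplus r)$, since
$0\in F$. By Lemma~\ref{sigma} there is $k$ such that
\[
q=(Y,F),\quad\text{where}\quad Y=X\cap C_F(d\oplus r)\cap E_k,
\]
is a condition.

If $x\in Z_k\cap E_k$ then necessarily $d'=d$ and $r'=r$ in the definition
of $Z_k$, and so $x\in X\cap C_F(r)$, contrary to \eqref{empty}. Thus
$Z_k\cap E_k=\varnothing$. As membership in $E_k$ depends on $(x)_0$ only,
\eqref{fix} shows that $U_n(f(k),(x)_0)$ is false for all $x\in Y$. On the
other hand, every $x\in Y$ satisfies the first two clauses in the
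definition of $Z_k$. So it violates the third one, that is,
$f(k)\in(x)_j$. By Lemma~\ref{los}, $q$ forces both
$\neg U_n(f(k),\dot c_0)$ and $f(k)\in\dot c_j$. This contradicts
\eqref{bad}.

\step{Part 4: claim \ref{m3}.}
Assume \eqref{acD}. Let $\forall k\,\exists y\,\Phi(k,y)$ be true in $M$,
where $\Phi$ contains no names. By \eqref{sym}, for each $k$ some
condition forces $\Phi(k,\dot c_0)$. By $\AC$ in $\bD$, there is a
sequence, coded in $D$, of such conditions $p_k=(X_k,F_k)$. Let
$X_k=X(e_k,m_k,d_k)$, where $m_k\ge1$ is a support of $p_k$.

Consider any condition $(X,F)$, with a support $i$, and put $j=i+1$. Let
$Y$ be the set of all $x\in X$ such that the reals $z_k=((x)_i)_k$ satisfy
\begin{itemize}
\item[$-$] $\exists u\,\forall k\;
V_n\big(e_k,\,d_k\oplus(z_k\res m_k),\,(u)_k\big)$, and
\item[$-$] for all $k$ and $l\in F_k$, each column of $(z_k)_l$ is a
column of $(x)_j$.
\end{itemize}
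The set $Y$ is basic, and the first clause implies that $z_k\in X_k$ for
all $k$.

The pair $q=(Y,F\cup\{j\})$ is a condition. Indeed, let $r\in D$ and
$x\in X\cap C_F(r)$. By \eqref{acD}, $K$ contains a sequence of points
$z_k\in X_k\cap C_{F_k}(r)$ together with witnesses for $V_n$. Replace
$(x)_i$ by the sequence of the $z_k$. Replace $(x)_j$ by a real whose
columns list $r$ and all columns of the reals $(z_k)_l$, $l\in F_k$. The
resulting point lies in $Y\cap C_{F\cup\{j\}}(r)$.

We claim that $q$ forces $\Phi(k,((\dot c_i)_k)_0)$ for every $k$. Let
$q'=(X',F')\le q$ have a support $m>j$. Take a finite permutation $\pi$
with $\pi(l)=m+l$ for all $l<m_k$, and put
\[
X''=\{x\in X':(x)_{m+l}=(((x)_i)_k)_l\text{ for all }l<m_k\},\qquad
F''=F'\cup\pi[F_k].
\]
Any point of $X'\cap C_{F'}(r)$ can be moved into $X''$ by changing the
columns $m+l$. It then lies in $C_{F''}(r)$, by the second clause above
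and because $j\in F'$. So $(X'',F'')$ is a condition, and it extends both
$q'$ and $\pi p_k$. It forces $\Phi(k,\dot c_m)$ by \eqref{sym}, and it
forces $\dot c_m=((\dot c_i)_k)_0$ by Lemma~\ref{los}. The claim follows.

By density, $G$ contains a condition $q$ of this form. As
$\CA(\Sigma^1_0)$ holds in $M$ by Part~1, the sequence of the reals
$((c_i)_k)_0$ belongs to $M$. This proves $\AC^\ast$, and completes the
proof of Theorem~\ref{mt1}.\qed

\begin{proof}[Proof of Corollary~\ref{cor}]
Suppose that the theory is consistent and proves $\CA$. Take a countable
model $K$ of it, so that $K\models\PA$. Take $n\ge1$ such that all
sentences of $S$ are $\Pi^1_{n+1}$ over $\CA(\Sigma^1_0)$.
Theorem~\ref{mt1}, with $a=\varnothing$, gives a model of the same theory
in which $\CA$ fails. This is a contradiction.
\end{proof}

\section{Pointed trees}\label{trees}

We turn to Theorem~\ref{mt2}. From now on numbers are standard, and
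$\rL_\alpha$ is a fixed countable model of $\Zc$. Recall that $\Pi^1_1$
statements are absolute for it. We write $\prec_k$ for
$\Sigma_k$-elementarity. A \emph{code of} $\rL_\eta$ is a relation $w$ on
a subset of $\omega$ isomorphic to $\ang{\rL_\eta;\in}$. Every real in
$\rL_\eta$ is arithmetical in such a code.

\begin{lemma}\label{hull}
If $k\ge1$ and $b\in\rL_\alpha$, then there is $\eta<\alpha$ such that
$b\in\rL_\eta\prec_k\rL_\alpha$ and $\rL_{\eta+1}$ contains a code of
$\rL_\eta$.
\end{lemma}

\begin{proof}
The elements $\Sigma_k$-definable from $b$ form a $\Sigma_k$-elementary
submodel. It is transitive, as all sets are countable, and it is bounded
by Collection. So it is some $\rL_\eta$, $\eta<\alpha$. The partial map
sending a $\Sigma_k$ definition to the element it defines is definable
over $\rL_\eta$, and this yields a code.
\end{proof}

Let $\theta$ be any $\in$-sentence provable in
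$\Zc+\exists x\subseteq\omega\,(\mathbf V=\rL[x])$. An ordinal
$\delta>\omega$ is a \emph{$\theta$-level for} a real $x$ if $\delta$ is
$x$-admissible or a limit of $x$-admissible ordinals, and
$\rL_\delta[x]\models\theta$. Let $\delta(x)$ be the least $\theta$-level
for $x$, or $\infty$ if there is none. We treat two cases in parallel:
\begin{itemize}
\item[$-$] the \emph{arithmetical case}: $I(x)$ consists of all reals
arithmetical in $x$;
\item[$-$] the \emph{$\theta$-case}: $I(x)=\pw(\omega)\cap\rL_{\delta(x)}$.
\end{itemize}
In both cases $I(x)$ is closed under joins and arithmetical reducibility.
In the $\theta$-case it is also closed under $\leh$.

For a perfect tree $T\subseteq2^{<\omega}$, let $h_T:2^\omega\to[T]$ be the
canonical homeomorphism onto the set of its branches. Both $h_T$ and its
inverse are uniformly computable from $T$. If $U$ is perfect too, then
$T*U$ is the tree with $[T*U]=h_T[[U]]$. Every perfect subtree of $T$ has
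this form, and $T\oplus(T*U)$ is Turing equivalent to $T\oplus U$.

\begin{definition}
$\bP$ is the set of all perfect trees $T\in\rL_\alpha$ that are
\emph{pointed}, in the sense that $T\in I(x)$ for all $x\in[T]$. It is
ordered by inclusion.
\end{definition}

Clearly $2^{<\omega}\in\bP$, and $\bP$ is closed under restricting a tree
to one of its nodes. Moreover $\bP$ is definable in $\rL_\alpha$. Indeed,
in the arithmetical case pointedness is $\Pi^1_1$. In the $\theta$-case,
let $\rho$ be the largest ordinal with $T\notin\rL_\rho$. Then $T$ is
pointed iff no $x\in[T]$ has a $\theta$-level $\le\rho$, and this is
$\Pi^1_1$ in $T$ and a code of $\rL_\rho$.

\begin{lemma}\label{hom}
Let $\ang{T_k}_{k<\omega}\in\rL_\alpha$ be a sequence of trees in $\bP$,
and let $\xi<\alpha$. There are a sequence
$\ang{S_k}_{k<\omega}\in\rL_\alpha$ of trees $S_k\subseteq T_k$ in $\bP$,
an ordinal $\eta>\xi$, and a code $w\in\rL_\alpha$ of $\rL_\eta$, such that
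for all $k,l$:
\begin{enumerate}
\item\label{h1} if $x\in[S_k]$ then $w\in I(x)$, and in the $\theta$-case
$\delta(x)>\eta$;
\item\label{h2} if $U\in\rL_\alpha$ is perfect, then $S_k*U\in\bP$ iff
$S_l*U\in\bP$.
\end{enumerate}
\end{lemma}

\begin{proof}
By Lemma~\ref{hull}, take $\rL_\eta$ containing $\xi$ and the given
sequence, with a code $w\in\rL_{\eta+1}$. Let $W$ be the tree with
$[W]=\{w\oplus z:z\in2^\omega\}$, and put $S_k=T_k*W$.

If $x\in[S_k]$ then $T_k\in I(x)$ and $w\leT x\oplus T_k$. In the
arithmetical case this gives $w\in I(x)$. In the $\theta$-case it gives
$w\in\rL_{\delta(x)}[x]$. Hence $\eta<\delta(x)$ by admissibility, and
again $w\in I(x)$. This proves \ref{h1}. It follows that all the trees
$S_l$ belong to $I(x)$, so in particular $S_k\in\bP$.

Now let $x=h_{S_k}(z)$ and $y=h_{S_l}(z)$. Each of $x,y$ is computable from
the other together with $S_k\oplus S_l$. In the arithmetical case we
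conclude that $I(x)=I(y)$. In the $\theta$-case, the $x$-admissible and the
$y$-admissible ordinals $\delta>\eta$ are the same, and
$\rL_\delta[x]=\rL_\delta[y]$ for them and for their limits. Since
$\delta(x),\delta(y)>\eta$, we get $I(x)=I(y)$ as well. Therefore
\[
S_k*U\in I(x)\iff U\in I(x)\iff U\in I(y)\iff S_l*U\in I(y).
\]
Letting $z$ range over $[U]$, we obtain \ref{h2}.
\end{proof}

\section{The pointed generic extension}\label{ext}

Let $G\subseteq\bP$ be a filter meeting all dense sets definable over
$\rL_\alpha$ with parameters. The trees in $G$ have a unique common branch
$x_G$. Put
\[
M_G=\{y\subseteq\omega:y\leT x_G\oplus r\text{ for some real }r\in\rL_\alpha\}.
\]
We use the forcing relation only for statements about the structure
$\ang{\rL_\alpha;\in,G}$. This structure has no new elements, and $T$
forces $S\in G$ iff the subtrees of $S$ are dense below $T$. So forcing is
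definable in $\rL_\alpha$ for each formula, and the truth lemma holds. The
model $\ang{\omega;M_G}$ is interpreted in this structure, each of its
reals being given by a program and a real $r\in\rL_\alpha$.

\begin{lemma}\label{star}
$\ang{\omega;M_G}$ is a model of $\PAs+\AC^\ast$.
\end{lemma}

\begin{proof}
Let $M_G\models\forall k\,\exists y\,\Phi(k,y)$, where $\Phi$ is
parameter-free. In $\rL_\alpha$, choose for each $k$ a tree $T_k\in\bP$, a
program $e_k$, and a real $r_k$, such that $T_k$ forces ``$e_k$ computes
from $x_G\oplus r_k$ a real $y$ with $M_G\models\Phi(k,y)$''.

Lemma~\ref{hom} applies to this sequence with any one more tree adjoined.
So by density there are $S\in G$ and a sequence in $\rL_\alpha$ of
conditions $S_k\subseteq T_k$, such that each map $S*U\mapsto S_k*U$ is an
isomorphism between the parts of $\bP$ below $S$ and below $S_k$. This map
carries $G$ to a generic filter $G_k\ni T_k$, whose generic real is
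$x_k=h_{S_k}(h_S^{-1}(x_G))$. Clearly $M_{G_k}=M_G$. Hence $e_k$ computes
from $x_k\oplus r_k$ a real $y_k$ with $M_G\models\Phi(k,y_k)$. The sequence
$\ang{y_k}_{k<\omega}$ is computable from $x_G$, $S$, and
$\ang{S_k,e_k,r_k}_{k<\omega}$, so it belongs to $M_G$.

This proves $\AC^\ast$. To get $\CA^\ast$ for $\Phi(k)$, apply $\AC^\ast$
to the formula $0\in y\Leftrightarrow\Phi(k)$.
\end{proof}

To identify $M_G$ we use two standard facts of effective Baire category.
Both are obtained by taking a perfect tree of reals sufficiently Cohen
generic relative to a given real $b$; cf.\ \cite[Chapter IV]{HRT}.
\begin{itemize}
\item[(C1)] For each $m$ there is a perfect tree $U$, arithmetical in $b$,
such that $(z\oplus b)^{(m)}\leT z\oplus b^{(m)}$ for all $z\in[U]$.
\item[(C2)] For each $\Delta^1_1(b)$ map $f:2^\omega\to2^\omega$ there are
a perfect tree $U\leh b$, a real $r\leh b$, and a program that computes
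$f(z)$ from $z\oplus r$ for all $z\in[U]$.
\end{itemize}

\begin{lemma}\label{ident}
In the arithmetical case, $M_G$ is the set of all reals arithmetical in
$x_G$. In the $\theta$-case, $\delta(x_G)\ge\alpha$,
$M_G=\pw(\omega)\cap\rL_\alpha[x_G]$, and $\rL_\alpha[x_G]$ is interpreted
in $\ang{\rL_\alpha;\in,G}$ by formulas that do not depend on $\alpha$ or
$G$.
\end{lemma}

\begin{proof}
By Lemma~\ref{hom}\ref{h1} and density, all reals of $\rL_\alpha$ belong to
$I(x_G)$, and $\delta(x_G)\ge\alpha$ in the $\theta$-case.

In the arithmetical case it follows that $M_G\subseteq I(x_G)$.
Conversely, given $T\in\bP$ and $m$, apply (C1) with $b=T$. Then
$T*U\in\bP$, and $x^{(m)}\leT x\oplus T^{(m)}$ for all $x\in[T*U]$. By
density, $x_G^{(m)}\in M_G$.

Consider the $\theta$-case. The elements of $\rL_\xi[x]$, $\xi<\alpha$, are
denoted by the usual ramified terms. These terms do not depend on $x$, and
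they form a countable set in $\rL_\alpha$. Let $d_\xi(x)$ be the set of all
sentences with these terms that are true in $\rL_\xi[x]$. Given $T\in\bP$,
take $S\subseteq T$ and $w$ as in Lemma~\ref{hom}\ref{h1}, and number the
terms by means of $w$. Then $f(z)=d_\xi(h_S(z))$ is a
$\Delta^1_1(S\oplus w)$ map. Take $U,r$ as in (C2). They belong to
$\rL_\alpha$. We have $S*U\in\bP$, because $S\oplus w\in I(x)$ for all
$x\in[S]$ and $I(x)$ is closed under $\leh$.

By density, $G$ contains a tree on which a single program computes
$d_\xi(x)$ from $x$ and a fixed real of $\rL_\alpha$. Hence all reals of
$\rL_\xi[x_G]$ belong to $M_G$. The inclusion $M_G\subseteq\rL_\alpha[x_G]$
is obvious. Further, computations use only finitely many bits, so
\[
\varphi\in d_\xi(x_G)\iff
\exists T\in G\;\forall x\in[T]\;\big(\varphi\in d_\xi(x)\big).
\]
The right-hand side is definable in $\ang{\rL_\alpha;\in,G}$ by $\Pi^1_1$
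absoluteness. In particular the relations $=$ and $\in$ between values of
terms are definable there, which gives the interpretation.
\end{proof}

\section{The least level}\label{least}

Here we work in the $\theta$-case. When $\theta$ expresses
$\Sigma_m$-admissibility, the existence of a real $x$ with
$\delta(x)=\alpha$ is classical, see \cite{Sa,SF}. The argument below works
for every $\theta$. Its idea is that, if the extension avoided $\theta$,
then all fusions would be pointed, and the extension would satisfy $\Zc$.

\begin{theorem}\label{level}
$\delta(x_G)=\alpha$. Thus $\rL_\alpha[x_G]$ satisfies $\theta$, and no
ordinal below $\alpha$ is a $\theta$-level for $x_G$.
\end{theorem}

\begin{proof}
By Lemma~\ref{ident}, the statement ``$\alpha$ is a $\theta$-level for
$x_G$'' is expressed by a sentence $\Theta$ about
$\ang{\rL_\alpha;\in,G}$, and it suffices to prove $\Theta$. Suppose that
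$\Theta$ is false. We show that then $\rL_\alpha[x_G]$ satisfies
Collection.

All sets are countable in $\rL_\alpha[x_G]$, since $\rL_\alpha$ enumerates
the terms of each level. So it is enough to bound the witnesses for a
sentence $\forall m\in\omega\,\exists v\,\varphi(m,v)$ true in
$\rL_\alpha[x_G]$, with parameters given by terms. Let $T\in\bP$ be any
tree forcing both this sentence and $\neg\Theta$. For each $m$, the set
\[
Q_m=\{T'\in\bP:\text{for some }\xi<\alpha,\ T'\text{ forces }
\exists v\in\rL_\xi[x_G]\;\varphi(m,v)\}
\]
is open and dense below $T$. (Here $\varphi$ is evaluated in
$\rL_\alpha[x_G]$.)

By Lemma~\ref{hull}, take $\rL_\eta\prec_k\rL_\alpha$ containing $T$ and the
terms in $\varphi$, with a code $w\in\rL_{\eta+1}$. We choose $k$ so large
that the definitions of $\bP$ and $Q_m$, the density statements, and the
forcing relation for $\neg\Theta$ are absolute for $\rL_\eta$, and that
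$\rL_\eta$ satisfies the finitely many axioms used in the proof of
Lemma~\ref{ident}.

Let $E_0,E_1,\dots$ list all open subsets of $\bP\cap\rL_\eta$ that are
dense below $T$ and definable over $\rL_\eta$ with parameters. Choose
subtrees $T_s\in E_{|s|}$ of $T$, for $s\in2^{<\omega}$, so that $T_{s0}$
and $T_{s1}$ are subtrees of $T_s$ with incomparable stems. Let $S$ be the
perfect tree with
\[
[S]=\bigcap_{l}\bigcup_{|s|=l}[T_s].
\]
All this can be done arithmetically in the satisfaction relation of the
code $w$. Thus $S\leh w$, and $S\in\rL_\alpha$.

\emph{We claim that $S$ is pointed.} Each $x\in[S]$ is the generic real of
a filter on $\bP\cap\rL_\eta$ that is generic over $\rL_\eta$ and contains
$T$. Hence $\delta(x)\ge\eta$ by Lemma~\ref{ident} applied to $\rL_\eta$.
But $T$ forces $\neg\Theta$ over $\rL_\eta$, so $\eta$ is not a
$\theta$-level for $x$. Therefore $\delta(x)>\eta$. It follows that
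$w\in I(x)$, and then $S\in I(x)$, as claimed.

A generic filter over $\rL_\alpha$ that contains $S$ also contains, for
each $l$, one of the trees $T_s$ with $|s|=l$. Every set $Q_m\cap\rL_\eta$
occurs among the $E_l$, and by elementarity its members have witnessing
ordinals $\xi<\eta$. Thus $S\subseteq T$ forces
$\forall m\,\exists v\in\rL_\eta[x_G]\,\varphi(m,v)$. By density, Collection
holds in $\rL_\alpha[x_G]$.

Collection implies reflection to the levels $\rL_\xi[x_G]$, and hence
Separation. So $\rL_\alpha[x_G]\models\Zc$. But then $\alpha$ is
$x_G$-admissible, and $\rL_\alpha[x_G]\models\theta$ by the choice of
$\theta$. This means that $\Theta$ is true, a contradiction.
\end{proof}

\section{The Comprehension hierarchy}\label{hier}

Now we prove Theorem~\ref{mt2}. Write $x=x_G$ and $M=M_G$. In all cases
$M\models\PAs+\AC^\ast$ by Lemma~\ref{star}.

\step{Part 1: $(\mathrm A_1)$ and $(\mathrm B_1)$.}
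In the arithmetical case $M$ consists of the reals arithmetical in $x$. It
satisfies $\CA(\Sigma^1_0)$. It omits $x^{(\omega)}$, which is $\Delta^1_1$
over $M$. This gives $(\mathrm A_1)$.

If $\theta$ is a tautology then $\alpha=\omega_1^x$ by Theorem~\ref{level},
so $M$ consists of the reals hyperarithmetical in $x$. This model satisfies
$\CA(\Delta^1_1)$ and $\DC(\Sigma^1_1)$, but not $\CA(\Sigma^1_1)$
\cite[\S\S\,VIII.3--4]{Si}. This gives $(\mathrm B_1)$.

\medskip
In the remaining cases $\theta$ includes the sentence $\theta_0$: ``every
set is countable and belongs to an admissible set''. Then $M$ is a
$\beta$-model of $\CA(\Sigma^1_1)$. Moreover, for $m\ge1$, a relation on $M$
is $\Sigma^1_{m+1}$ over $M$ iff it is $\Sigma_m$ over $\rL_\alpha[x]$,
parameters being allowed \cite[\S\,VII.3]{Si}.

Suppose that $m\ge1$ and $\rL_\alpha[x]$ satisfies $\theta_0$ and
$\Sigma_m$-Collection. Call $\delta$ \emph{$m$-stable} if
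$\omega<\delta<\alpha$ and $\rL_\delta[x]\prec_m\rL_\alpha[x]$. We recall two
well-known facts.
\begin{itemize}
\item[(S1)] If $\delta$ is $m$-stable then $\rL_\delta[x]$ satisfies
$\theta_0$ and $\Sigma_m$-Collection.
\item[(S2)] If $M\models\CA(\Sigma^1_{m+1})$ then the $m$-stable ordinals
are unbounded in $\alpha$.
\end{itemize}
For (S1), $\theta_0$ reflects since it is $\Pi_2$. Collection is proved by
induction on $j\le m$. If $\forall u\in b\,\exists v\,\varphi$ holds in
$\rL_\delta[x]$, with $\varphi$ in $\Pi_{j-1}$, then
$\exists c\,\forall u\in b\,\exists v\in c\,\varphi$ holds in $\rL_\alpha[x]$,
as witnessed by $c=\rL_\delta[x]$. By the induction hypothesis this
statement is $\Sigma_j$ in both structures, so it reflects.

For (S2), consider the $\Sigma_m$ hull of $x$ and any given ordinal. It is
transitive, hence of the form $\rL_\delta[x]$. The $\Sigma_m$ formulas that
define its elements form a set in $M$. So $\delta<\alpha$ by
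$\Sigma_m$-Collection.

\step{Part 2: $(\mathrm B_{m+1})$, where $m\ge1$.}
Let $\theta$ be $\theta_0$ plus $\Sigma_m$-Collection. By
Theorem~\ref{level}, $\rL_\alpha[x]$ is $\Sigma_m$-admissible. So it
satisfies $\Delta_m$-Separation, $\Sigma_m$ uniformization, and $\Sigma_m$
recursion. Hence $\CA(\Delta^1_{m+1})$ and $\DC(\Sigma^1_{m+1})$ hold in
$M$. If $\CA(\Sigma^1_{m+1})$ held, then (S2) and (S1) would give a
$\theta$-level below $\alpha$, contrary to Theorem~\ref{level}.

\step{Part 3: $(\mathrm A_{m+2})$, where $m\ge0$.}
If $m=0$ then let $\theta=\theta_0$, and let $\delta_0<\delta_1<\dots$ be
the first $\omega$ many $x$-admissible ordinals above $\omega$. If $m\ge1$
then let $\theta$ be $\theta_0$ plus $\Sigma_m$-Collection and
$\Sigma_m$-Separation, and let $\delta_0<\delta_1<\dots$ be the first
$\omega$ many $m$-stable ordinals. In both cases
$M\models\CA(\Sigma^1_{m+1})$, and all $\delta_i$ are below $\alpha$.

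The ordinal $\delta=\sup_i\delta_i$ is a $\theta$-level for $x$. For $m=0$
this holds because each $\rL_{\delta_i}[x]$ is countable in the next one.
For $m\ge1$, any instance of $\Sigma_m$-Separation or
$\Sigma_m$-Collection in $\rL_\delta[x]$ is verified by means of a level
$\rL_{\delta_i}[x]\prec_m\rL_\delta[x]$ containing the parameters. Thus
$\delta=\alpha$ by Theorem~\ref{level}.

The map $i\mapsto\delta_i$ is $\Sigma_{m+1}$ over $\rL_\alpha[x]$. This is
clear for $m=0$. For $m\ge1$, being $m$-stable is $\Pi_m$, and the
$m$-stable ordinals below an $m$-stable $\gamma$ are those $\beta>\omega$
with $\rL_\beta[x]\prec_m\rL_\gamma[x]$. Let $g_i$ be the least map of
$\omega$ onto the reals of $\rL_{\delta_i}[x]$, in the canonical order of
$\rL_\alpha[x]$. Then the set
\[
y=\{\ang{i,j}:\ang{i,j}\notin g_i(j)\}
\]
is $\Delta_{m+1}$ over $\rL_\alpha[x]$, hence $\Delta^1_{m+2}$ over $M$. It
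differs from every $g_i(j)$, so $y\notin M$. Thus $\CA(\Delta^1_{m+2})$
fails.

\step{Part 4: equiconsistency.}
Fix a finite part of $(\mathrm A_n)$ or $(\mathrm B_n)$. Its verification
above is carried out in $\ZFC$ without Power Set, and uses only finitely
many axioms of $\Zc$ in $\rL_\alpha$. (In Theorem~\ref{level} we need only
the instances of Collection that yield admissibility and $\theta$.) By
reflection, $\Zc+(\mathbf V=\rL)$ proves that some countable $\rL_\alpha$
satisfies those axioms, and so it proves that the given finite part has a
model. Since $\PA$ interprets this set theory, the consistency of $\PA$
implies that of $(\mathrm A_n)$ and $(\mathrm B_n)$. The converse follows
from the equiconsistency of $\PAs$ and $\PA$ \cite{HF}.
Theorem~\ref{mt2} is proved.\qed

\section{Remarks and questions}

\begin{remark}\label{sharp}
The complexity bound in Theorem~\ref{mt1} is exact. The sentence
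\[
\forall y\,\exists z\,\exists u\,\forall e\,
\big[(U_n(e,y)\Rightarrow e\in z)\land(e\in z\Rightarrow V_n(e,y,(u)_e))\big]
\]
is $\Pi^1_{n+2}$, is provable in $\PA+\AC$, and implies $\CA(\Sigma^1_n)$
over $\CA(\Sigma^1_0)$. On the other hand, any given $\Sigma^1_{n+2}$
sentence true in $K$ can be preserved, by taking its witness as $a$. Thus
every $\Pi^1_{n+2}$ theorem of $\PAs+\neg\CA(\Sigma^1_n)$ is a theorem of
$\PA$.
\end{remark}

\begin{remark}
One cannot replace $\AC^\ast$ by $\DC^\ast$ in either theorem, because
$\DC^\ast$ implies $\DC$ by Guzicki's argument, and hence implies $\CA$.

Nor can Theorem~\ref{mt1} be had with $\beta$-models. Suppose that $M$ is a
$\beta$-model of $\PAs$ and of the $\Pi^1_3$ axioms $\CA(\Sigma^1_1)$ and
``all reals are constructible''. If an instance of $\CA$ failed in $M$, then
its least bad parameter in the G\"odel wellordering would be definable,
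contrary to $\CA^\ast$. So $M\models\CA$.
\end{remark}

The models of \cite{KL22,KL24} have one feature that we do not obtain:
they contain all constructible reals and lie in cardinal-preserving
extensions of $\rL$. This feature is impossible for $(\mathrm B_1)$,
$(\mathrm A_2)$ and $(\mathrm B_2)$. Indeed, such a model $M$ would be closed
under joins and $\leh$, and would contain codes of all countable ordinals.
It would then contain all reals of $\rL[y]$ for each $y\in M$, and so satisfy
$\CA(\Sigma^1_2)$ by the Shoenfield theorem.

\begin{problem}
Let $n\ge3$. Do $(\mathrm A_n)$ and $(\mathrm B_n)$ have $\omega$-models
containing all constructible reals in cardinal-preserving generic
extensions of $\rL$?
\end{problem}

\begin{thebibliography}{99}\small

\bibitem{HF} H.~Friedman. On the necessary use of abstract set theory.
\emph{Adv. Math.} 41 (1981), 209--280.

\bibitem{SF} S.~D.~Friedman. Uncountable admissibles I: forcing.
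\emph{Trans. Amer. Math. Soc.} 270 (1982), 61--73.

\bibitem{Gi} V.~Gitman. Parameter-free schemes in second-order arithmetic.
\emph{J. Symb. Log.}

\bibitem{Gu} W.~Guzicki. On weaker forms of choice in second order
arithmetic. \emph{Fund. Math.} 93 (1976), 131--144.

\bibitem{KL22} V.~Kanovei and V.~Lyubetsky. The parameterfree Comprehension
does not imply the full Comprehension in the 2nd order Peano arithmetic.
arXiv:2209.07599, 2022.

\bibitem{KL23} V.~Kanovei and V.~Lyubetsky. On the significance of
parameters in the choice and collection schemata in the 2nd order Peano
arithmetic. \emph{Mathematics} 11 (2023), article 726.

\bibitem{KL24} V.~Kanovei and V.~Lyubetsky. On the significance of
parameters and the projective level in the Choice and Comprehension axioms.
arXiv:2407.20098, 2024.

\bibitem{KL25} V.~Kanovei and V.~Lyubetsky. Independence of the
comprehension schema in second-order arithmetic from the parameter-free
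countable choice. \emph{Math. Notes} 117 (2025), 275--286.

\bibitem{KLn} V.~Kanovei and V.~Lyubetsky. Notes on the equiconsistency of
ZFC without the Power Set axiom and second order PA. arXiv:2507.11643, 2025.

\bibitem{Kr} G.~Kreisel. A survey of proof theory. \emph{J. Symb. Log.} 33
(1968), 321--388.

\bibitem{MS} C.~Mummert and S.~G.~Simpson. An incompleteness theorem for
$\beta_n$-models. \emph{J. Symb. Log.} 69 (2004), 612--616.

\bibitem{Ra} M.~O.~Rabin. Non-standard models and independence of the
induction axiom. In \emph{Essays on the Foundations of Mathematics}, Magnes
Press, 1961, 287--299.

\bibitem{Sa} G.~E.~Sacks. Countable admissible ordinals and hyperdegrees.
\emph{Adv. Math.} 20 (1976), 213--262.

\bibitem{HRT} G.~E.~Sacks. \emph{Higher Recursion Theory}. Springer, 1990.

\bibitem{Si} S.~G.~Simpson. \emph{Subsystems of Second Order Arithmetic},
2nd ed. Cambridge University Press, 2009.

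\bibitem{Sym} S.~G.~Simpson. A symmetric $\beta$-model. arXiv:1803.02336.

\end{thebibliography}

\end{document}
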